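# On the Semilinearity of Two-Dimensional Branching VASS with Tests, Resets and Transfers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Branching vector addition systems with states (BVASS) are counter systems whose runs are trees. Bizière, Hilaire, Leroux and Sutre proved that their reachability sets are effectively semilinear in dimension two. We determine exactly which zero tests and non-negative linear updates, such as resets, transfers and copies, can be added without losing this property. They are the same with and without branching. For all these extensions, we compute a semilinear presentation of doubly exponential size. Doubly exponential size is unavoidable as soon as a zero test, a reset or a transfer is available.

## 1 Introduction

Vector addition systems with states (VASS) are finite automata with non-negative counters. Branching VASS (BVASS) may also merge two configurations by adding their counters. With two counters, both models have effectively semilinear reachability sets. This is due to Hopcroft and Pansiot [12] for VASS, and to Bizière, Hilaire, Leroux and Sutre [2] for BVASS.

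Without branching, dimension two is known to tolerate stronger instructions. Finkel and Sutre [9] studied the combinations of zero tests, resets and transfers. Finkel, Leroux and Sutre [8] proved that the reachability relation is effectively semilinear when one counter can be tested and the other reset. We ask which instructions can be combined with branching.

**Contributions.** We consider any finite set of operations, each of which is a zero test or a map $v\mapsto Av$ with $A\in\mathbb N^{2\times2}$. We call such a set *tame* if its matrices generate a finite monoid, at most one counter is tested, and no matrix feeds the other counter into the tested one. We prove the following (Theorem 3.2).

- Over a tame set, every two-dimensional BVASS has a semilinear reachability set, with a computable presentation of doubly exponential size. Reachability, boundedness and inclusion of reachability sets are therefore in 2-EXPSPACE.
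- Over any other set, semilinearity fails even without branching.
- Doubly exponential size is necessary with a zero test, with a reset, and with a transfer.

The theorem of [2] corresponds to the empty set of operations, and our proof does not use it. The main obstacle is that resets and branching together produce unbounded growth that no single cycle explains (Example 3.3). We therefore bound the least solution of a system of monotone inequalities directly.

**Related Work.** Bizière, Leroux and Sutre extended [2] to five-dimensional systems without states, by bounding the Strahler number of runs [3]. They then proved that BVASS reachability is decidable in every dimension [4]. These results give no bound on presentations and do not cover resets, which make reachability undecidable in general [1]. For non-branching two-dimensional VASS, reachability is PSPACE-complete [5], also with one zero test [16]. Finite matrix monoids are known to yield semilinearity when counters range over $\mathbb Z$ [6].

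We borrow several ideas. The decomposition of runs in Lemma 4.2 comes from [15, 5]. Pumping modulo a period was used for one-dimensional BVASS in [11], and cones of cycle effects are central to [12, 2]. Our live and dead holes correspond to the diagonal and horizontal relations of [8]. The use of Diophantine approximation is in the spirit of [10].

**Outline.** Section 2 fixes notation. Section 3 states the main theorem and proves its negative parts. Section 4 treats derivations without operations. Section 5 adds operations, assuming a bound on certain finite suprema. Section 6 proves that bound and completes the proof, and Section 7 concludes.

## 2 Preliminaries

**Vectors.** The components of a vector in $\mathbb Z^2$ are called $x$ and $y$. A vector is *positive* if both are strictly positive. We use the componentwise order and the maximum norm.

**Semilinear sets.** We write $P^*$ for the set of finite sums of elements of $P$. A *linear* set has the form $b+P^*$, with a *base* $b$ and a finite set $P$ of *periods*. A *semilinear* set is a finite union of linear sets, and a list of their bases and periods is a *presentation*. The set has *norm at most $B$* if some presentation uses only vectors of norm at most $B$. The following facts are standard in fixed dimension, for $B\ge2$ [7, 14, 5].

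- **(S1)** A linear set $b+P^*$ of norm at most $B$ is a finite union of sets $b'+P'^*$, where $b'$ has norm $B^{O(1)}$ and $P'\subseteq P$ is linearly independent.
- **(S2)** Intersections, products, sums and relational compositions of two sets of norm at most $B$ have norm $B^{O(1)}$. So do their images under integer matrices with entries bounded by $B$.
- **(S3)** Take a graph with at most $B$ vertices, whose edges carry vectors of norm at most $B$. The effects of its walks from $p$ to $q$ form a finite union of sets $b+P^*$. Here $b$ is the effect of such a walk of length $B^{O(1)}$, and $P$ is a linearly independent set of effects of simple cycles that meet this walk.

**Trees.** The root of a tree is at the top. An *inner* node is a node that is not a leaf. When nodes carry states, the *graph* of the tree has the states of inner nodes as vertices, and an edge from the state of each inner child to that of its parent.

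If this graph is not strongly connected, its vertices can be divided into two non-empty parts with no edge from the second to the first. The tree then *splits* into lower trees, whose inner nodes use the first part, and an upper tree, whose inner nodes use the second.

## 3 Branching VASS with Operations

An *operation* is either a matrix $A\in\mathbb N^{2\times2}$, acting by $v\mapsto Av$, or a *zero test* $Z_i$, which is the identity restricted to vectors whose $i$-th component is zero. Matrices include the *reset* $(x,y)\mapsto(0,y)$, the *transfer* $(x,y)\mapsto(0,x+y)$, their mirror images, and the *swap* of the counters.

Let $O$ be a finite set of operations. An *$O$-BVASS* has finitely many states and finitely many rules, which derive *configurations* $q(v)$ with $v\in\mathbb N^2$:

- an *initial* rule derives $q(0,0)$;
- a *translation* by $a\in\mathbb Z^2$ derives $q(v+a)$ from $p(v)$, provided that $v+a\in\mathbb N^2$;
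- a *sum* derives $q(v+v')$ from $p(v)$ and $p'(v')$;
- an *operation rule* for $o\in O$ derives $q(o(v))$ from $p(v)$, provided that $o(v)$ is defined.

The *reachability set* is the set of derivable configurations. The *size* of the system is the length of its description, with numbers in binary. The rules of [2] decompose into rules of the first three kinds.

**Definition 3.1.** The set $O$ is *tame* if

1. its matrices generate a finite monoid,
2. it does not contain both $Z_1$ and $Z_2$, and
3. if $Z_i\in O$, then $A_{i,3-i}=0$ for every matrix $A\in O$.

**Theorem 3.2.** *Let $O$ be a finite set of operations.*

1. *If $O$ is tame, the reachability set of every $O$-BVASS of size $s$ is semilinear, of norm at most $2^{2^{\mathrm{poly}(s)}}$. The polynomial does not depend on $O$. A presentation of doubly exponential size is computable in doubly exponential space.*
2. *If $O$ is not tame, some $O$-BVASS without sums has a non-semilinear reachability set.*
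3. *Suppose that $O$ contains a zero test, a reset or a transfer. For every $k$, some $O$-BVASS with a number of rules linear in $k$ and constants at most $2$ has a finite reachability set with more than $2^{2^k}$ elements.*

*Proof of (2).* An infinite semilinear set contains an infinite arithmetic progression. So it suffices to derive, at some state, exactly a sequence of exponential growth or an infinite subset of a parabola.

With both tests, we iterate $(2,-1)$, test $y$, iterate $(-1,1)$ and test $x$. This maps $(0,t)$ exactly to $(0,2t)$, and can be repeated. If $Z_1\in O$ and $A_{12}>0$, we apply $A$, iterate $(-1,2)$ and test $x$. This maps $(0,t)$ exactly to $(0,(2A_{12}+A_{22})t)$. The case of $Z_2$ is symmetric.

Suppose now that the monoid is infinite. A finitely generated matrix monoid in which every element has finitely many powers is finite [17]. Hence some product $A$ has infinitely many powers. If its spectral radius exceeds $1$, the orbit of $(1,1)$ grows exponentially.

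A matrix in $\mathbb N^{2\times2}$ of spectral radius at most $1$ is either the swap or triangular with diagonal entries in $\{0,1\}$. Up to symmetry, the only remaining case is thus $A(x,y)=(x+by,y)$ with $b>0$. Alternating $A$ with the translation $(0,1)$ gives the points $(bk(k-1)/2,k)$. ∎

*Proof of (3).* By symmetry, let $o\in O$ be the test, reset or transfer whose outputs satisfy $x=0$. Start from $g_0(0,2)$ and use, for $0\le i\le k$, the rules
$$g_i\xrightarrow{(0,0)}p_i,\quad p_i\xrightarrow{(1,-1)}p_i,\quad p_i\xrightarrow{(0,0)}q_i,\quad q_i\xrightarrow{(-1,0)}r_i,\quad r_i+g_i\to q_i,\quad q_i\xrightarrow{o}g_{i+1}.$$
Let $(0,t)$ be the largest vector at $g_i$. Then $tx+y\le t^2$ holds at $q_i$, and $q_i(0,t^2)$ is derivable. So the largest vector at $g_{i+1}$ is $(0,t^2)$. The reachability set is finite, and $p_k$ carries more than $2^{2^k}$ vectors. ∎

**Example 3.3.** From $g(t,0)$, iterate $(-3,2)$ and reset $x$, reaching a state $h$. Sum two configurations at $h$, iterate $(1,-1)$ and reset $y$, returning to $g$. Using $g(t,0)$ on both sides yields $g(4\lfloor t/3\rfloor,0)$, so the reachability set from $g(9,0)$ is infinite.

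If one summand is bounded, a round maps $t$ to at most $2t/3+O(1)$. Hence no cycle through $g$ can be pumped, and derivations of bounded Strahler number reach only finitely many configurations. The methods of [2, 3] therefore do not extend to resets.

**Conventions.** The rest of the paper proves part (1). Fix a system of size $s$ with $n$ states and constants bounded by $M\ge2$, and put $c=nM$. A number is *exponential* if it is at most $2^{\mathrm{poly}(s)}$. For $B\ge2$, a number is *$B$-small* if it is at most $B^E$ with $E$ exponential. In each statement, the implicit polynomial depends only on that statement.

Vectors and semilinear sets are $B$-small if their norms are. We say *small* when $B$ is clear. Passing from a bound $B$ to a $B$-small bound is called a *round*. Exponents multiply, so polynomially many rounds still give a small bound.

## 4 Derivations without Operations

Let $R=(R_q)$ be any family of subsets of $\mathbb N^2$ that is closed under the translations and sums of the system. A configuration $q(v)$ is *$B$-good* if $v$ lies in a linear subset of $R_q$ of norm at most $B$. It is *good* if it is $B'$-good for a small $B'$. By (S2), one translation or sum preserves goodness.

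A *plain tree* is a finite tree of configurations in which each inner node follows from its children by a translation or a sum. The vector of a node $z$ is its *value* $v_z$.

**Proposition 4.1.** *The root of a plain tree with $B$-good leaves is good. In particular, the closure under translations and sums of sets of norm at most $B$ is small.*

A *move* from $p$ to $q$ is either a translation, or a sum with inputs $p,p'$ together with a *side value* in $R_{p'}$. Its *effect* is the vector that it adds, which is at least $(-M,-M)$. A *walk* is a sequence of consecutive moves. A walk of at most $n$ moves can be executed from any vector that is at least $(c,c)$.

### 4.1 Walks

**Lemma 4.2.** *Restrict the side values at each state to a set of norm at most $B$. For all states $p,q$, the set of pairs $(u,v)$ such that a walk leads from $p(u)$ to $q(v)$ is small.*

*Proof.* By (S1), the side values are given by a small number of linear sets with at most two periods. Simulate the sum moves by auxiliary states that add the periods and then the base. This gives a two-dimensional VASS of small size, with updates of norm at most some small $B_1$. Call a configuration *big* if its vector is at least $(D,D)$, for a small $D$ chosen below.

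*Big endpoints with the same state.* Suppose that $v-u$ is the effect of a closed walk at $q$. By (S3), $v-u=b+k_1\pi_1+k_2\pi_2$, where $b$ is the effect of a closed walk $\sigma$ of small length, and $\pi_1,\pi_2$ are effects of simple cycles meeting $\sigma$. We construct a walk from $u$ to $v$ that stays at small distance from the segment $[u,v]$. This is immediate if at most one cycle is involved.

Otherwise $\pi_1,\pi_2$ are independent, so $\Delta b=a_1\pi_1+a_2\pi_2$ for small integers $\Delta>0$, $a_1$ and $a_2$. Assume $k_1\le k_2$, and put
$$a=\max(|a_1|,|a_2|,1),\qquad j=\lfloor k_1/a\rfloor.$$
Traverse $\sigma$ exactly $1+\Delta j$ times, and spread $k_i-ja_i\ge0$ copies of the $i$-th cycle evenly over these traversals. The total effect is $v-u$. Each traversal starts and ends near the segment, and contains at most $2a$ copies of the first cycle. Its only long part is the iteration of the second cycle, which stays near the segment by convexity.

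So, for a suitable small $D$, a big $q(u)$ reaches a big $q(v)$ exactly when $v-u$ is the effect of a closed walk at $q$. This relation is small.

*Runs without big configurations.* A run confined to $x<D$ is a run of a one-counter VASS with a small number of states, and we may assume unit updates. Cut such a run at its minimum. The resulting relation is a union, over states $r$, of the sets
$$\{(k+i,k+j): k\in\mathbb N,\ p(i)\to^*r(0),\ r(0)\to^*q(j)\}.$$
The possible $i$ are lengths of walks in the graph with an edge $p'\to p''$ whenever $p'(1)\to^*p''(0)$. They form a small set by (S3), and symmetrically so do the possible $j$. The same argument applies to runs confined to $y<D$.

A run without big configurations that is confined to neither strip visits the box $[0,D+B_1]^2$. It stays in one strip up to its first visit, and in one strip from its last visit on. Reachability between points of the box is a finite small relation.

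*General runs.* Take the first big configuration at an original state, and jump to the last big configuration with that state. Continue in the same way. There are at most $n$ jumps. The remaining parts consist of $O(n)$ single moves and runs without big configurations, since an auxiliary configuration is dominated by the next original one. So the relation is a finite union of compositions of $O(n)$ small relations. ∎

### 4.2 Strips

Let $\gamma\in\mathbb N^2$ have coprime components, and let $\ell(v)=\pm\det(\gamma,v)$. The *label* of a node $q(v)$ is $(q,\ell(v))$. A *loop* is a pair of inner nodes with the same label, one strictly below the other. Its *body* is the upper subtree minus the lower one. Its *effect* is the upper value minus the lower one, and lies in $\mathbb Z\gamma$.

To *delete* a loop, replace the upper subtree by the lower one and recompute values in $\mathbb Z^2$. This preserves labels. A *minor* of a tree is obtained by passing to subtrees, turning nodes into leaves and deleting loops.

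**Lemma 4.3.** *Let $T$ be a plain tree with $B$-good leaves. Suppose that $\|\gamma\|\le B$, that $|\ell|\le B$ at all nodes, and that every loop-free minor has at most $B$ nodes. Then the root is good.*

*Proof.* By (S1) and (S2), each leaf lies in a subset $b+\mathbb N\pi$ of $R$ with $\pi\in\mathbb N\gamma$, of norm at most some small $B_1\ge M$. Put $L=BB_1$. Call a node *pumped* if it lies in such a set with $\pi\ne0$ and norm at most $2L$.

We claim that a node whose subtree contains no pumped node has norm at most $L$. A lowest counterexample $z$ is inner, and all values in its subtree have norm at most $2L$. A loop there with a non-zero effect in $\mathbb N\gamma$ could be repeated, making its upper node pumped. So all its loops have effect at most $(0,0)$.

Going down from $z$, replace each inner node met by a lowest inner node of its subtree with the same label. The result is a loop-free minor. Its value dominates $v_z$ and has norm at most $BB_1$, which proves the claim.

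We may now assume that the root is not pumped but has a pumped node below it. Turn into leaves the topmost pumped nodes, and the topmost nodes whose subtrees contain no pumped node. Every inner node then has a pumped leaf below it. Deleting loops preserves this property.

Mark one pumped leaf, with period $r\gamma$. Replace each pumped leaf $b+j\pi$ by $b+(j\bmod r)\pi$. All leaves become small, and the root is unchanged modulo $r\gamma$.

As long as there are $r+1$ loops with disjoint bodies, $r$ of them avoid the marked leaf. Some non-empty subfamily of these has total effect in $\mathbb Zr\gamma$, and we delete it.

The final tree has small size. To see this, call a node *heavy* if its subtree contains a loop. There are at most $r$ lowest heavy nodes. So the heavy nodes with exactly one heavy child form at most $2r$ chains. Any $n(2B+1)+1$ consecutive nodes of a chain contain a loop, so each chain has small length. Finally, subtrees of non-heavy nodes have at most $B$ nodes.

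Add to each pumped leaf a sufficiently large small multiple of $r\pi$, where $\pi$ is its period. Every component in which $\gamma$ is positive becomes non-negative throughout the tree. A component in which $\gamma$ vanishes is determined by the labels, so it is non-negative too.

The new root value $b'$ is small and congruent to the original value $v$ modulo $r\gamma$. The marked leaf shows that $b'+\mathbb Nr\gamma$ is contained in $R$. Either $v$ belongs to this set, or $v\le b'$. ∎

In the rest of this section, a vector is *interior* if it is at least $(10c,10c)$.

**Corollary 4.4.** *A plain tree with $B$-good leaves and no interior inner node has a good root.*

*Proof.* Turn the topmost nodes of norm at most $10c+M$ into leaves. By symmetry, assume that the root is inner and satisfies $x<10c$. An inner node with $x<10c$ has $y>10c+M$. Its children therefore have $x<10c+M$, and its inner children have $x<10c$.

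For $\gamma=(0,1)$ there are thus exponentially many labels. Loop-free minors have exponential height, so Lemma 4.3 applies. ∎

### 4.3 Strongly Connected Trees

**Lemma 4.5.** *Let $T$ be a plain tree with $B$-good leaves and a strongly connected graph. Suppose that some node has two inner children, and that every inner node has an interior leaf below it. Then the root is good.*

*Proof.* For each leaf, fix a small linear subset of $R$ that contains it and has at most two periods. For interior leaves we take an interior base, by moving up to $10c$ copies of each period into the base.

A *shape* is a finite tree with an inner root, in which each inner node copies an inner node of $T$. This means that it has the same rule and the same leaf children, and that its other children are again inner. The value of a shape is computed in $\mathbb Z^2$, with each leaf replaced by its base.

In a shape of height at most $3n$, all inner values are at least $(7c,7c)$. Its value is therefore small and belongs to $R$. By removing repeated states, every state of the graph has a shape of height at most $n$. By strong connectivity, every leaf occurs in a shape of height at most $3n$ with any prescribed root state.

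A *standard move* copies the passage from an inner child to its parent. Its side value, if any, is the base of the sibling when that sibling is a leaf, and the value of any shape of height at most $3n$ for the sibling's state otherwise.

Let $G$ consist of the periods of the leaves and the effects of closed standard walks with at most $3n$ moves. Its elements are small. Every state lies on such a walk with positive effect, namely one through the node with two inner children. By repeatedly removing a lowest repetition of a state, we obtain:

$(*)$ The value of any shape, or of any inner node of $T$, lies in $v_0+G^*$, where $v_0$ is the value of a shape of height at most $n$ with the same root state.

Let $C$ be the intersection of $\mathbb Q_{\ge0}^2$ with the cone spanned by $G$. It contains a positive vector. If $C$ is two-dimensional, let $\gamma_1,\gamma_2$ be the primitive vectors on its extreme rays. Choose the signs of $\ell_i=\pm\det(\gamma_i,\cdot)$ so that $\ell_i\ge0$ on $C$.

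**Claim.** *If $C$ is two-dimensional, there are small $\Delta\ge1$ and $D>2c$ with the following property. If $q(v)$ is an inner node, $v'\equiv v\pmod\Delta$ and $\ell_1(v'),\ell_2(v')\ge D$, then $q(v')$ belongs to $R$ and is good.*

We first show that each $\gamma_i$ has a positive multiple $\pi_i=k_ia_i+k_i'a_i'$, with $a_i\in G\cap\mathbb N^2$, $a_i'\in G$ and small $k_i,k_i'\in\mathbb N$. This is clear if a non-zero element of $G$ lies on the ray of $\gamma_i$.

Otherwise $\gamma_i$ is a positive combination of two independent elements of $G$. Being extreme in $C$, it must be an axis, say $(0,1)$. One of the two elements has $x<0$, and the other has $x>0$. If the latter is not in $\mathbb N^2$, then the former has $y>0$, and we can replace the latter by a positive element of $G$.

Put $\Delta=|\det(\pi_1,\pi_2)|$, and write $v=v_0+\sum_{a\in G}j_aa$ by $(*)$. Take a closed standard walk $\tau$ at $q$, of small length, that visits every state and uses every leaf's linear set in a side value.

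Starting from $q(v_0)$, iterate a positive closed walk a sufficiently large small multiple of $\Delta$ times. Then traverse $\tau$ exactly $2\Delta$ times. Along the way, use each $a\in G$ an additional $j_a\bmod\Delta$ times, by inserting a closed walk or by adding a period at a leaf. We obtain a small $b\in R_q$ with $b\equiv v\pmod\Delta$.

We may also insert $k_i$ copies of $a_i$ in the first traversal and $k_i'$ copies of $a_i'$ in the second. This can be done any number of times for both $i$, since the added vector is non-negative before and after each group of iterations. Hence $b+\{\pi_1,\pi_2\}^*\subseteq R_q$. As $\Delta\mathbb Z^2\subseteq\mathbb Z\pi_1+\mathbb Z\pi_2$, this set contains $v'$ once $D\ge\ell_1(b),\ell_2(b)$. The claim follows.

If $C$ is a ray, then $G$ lies on a line. If an extreme ray $\gamma_i$ is positive, then $\ell_i\ge0$ on $G$. So, up to symmetry, two cases remain.

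*Case 1: for some small $\gamma$, the form $\ell$ is non-negative on $G$ and is bounded above at the root by a small number.* Let $\kappa_q$ be the minimum of $\ell$ over shapes with root state $q$. By $(*)$, it exists and has small absolute value. Define the *grade* of an inner node $q(v)$ as $\ell(v)-\kappa_q\in\mathbb N$.

Replacing inner children by optimal shapes, and leaves by their bases, shows that the grade of a node is at least the sum of the grades of its inner children. Hence $|\ell|$ is small at every node, and loop-free minors have small height.

In such a minor, the nodes of positive grade are covered by a small number of branches. The subtree of a node of grade zero has height at most $n$. So Lemma 4.3 applies.

*Case 2: $C$ is two-dimensional, $\gamma_1=(0,1)$, and the root satisfies $x<D$.* The topmost nodes with $x\ge D$ satisfy $x<D+M$. Each is a leaf, is small, or is covered by the claim. We turn them into good leaves.

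We define small bounds $B_0=B\le B_1\le\dots\le B_{n+1}$ inductively. Call a state *$k$-draining* if it lies on a closed walk of at most $n$ moves that decreases $x$ and has side values of norm at most $B_k$. Call an inner node *high* if $x>2c$, and *low* otherwise.

Consider a high node $q(v)$ with $q$ being $k$-draining, and let $d$ be the effect of the corresponding walk. Let $v'\in v+\mathbb Z(0,\Delta)$ have $y$ above a suitable $B_k$-small bound. The claim puts $v'-D\Delta d$ in $R_q$, and $D\Delta$ iterations of the walk lead from there to $v'$. So these nodes are good, with a $B_k$-small bound.

Let $B_k'\ge B_k$ be the bound that Lemma 4.3 gives for such leaves and for the minor size $(2nD^2)^{O(nc)}$ obtained below. Put $B_{k+1}=(c+1)B_k'$. There is some $k\le n$ for which the $k$-draining and $(k+1)$-draining states coincide. We show, by induction on $z$, that every node $z$ is $B_k'$-good.

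In the subtree of $z$, turn the topmost high nodes with draining states into leaves. Consider a loop-free minor of the resulting tree.

Along an upward path of high nodes, $x$ drops by at most $c$. Indeed, a larger drop would yield a closed walk of at most $n$ moves that decreases $x$. Its side nodes have $x\le c$, and come from $B_k'$-good nodes by induction. Dropping vertical periods gives side values with the same $x$ and norm at most $B_{k+1}$. The states of the walk would then be draining, a contradiction.

Now take a maximal connected set of high nodes. Its lowest nodes have $x\ge2c+1$. By induction, a node above $j$ of these lowest nodes has $x\ge c+j$. This is because a sum of two nodes of the set gives $x\ge2c+j$, and at most $c$ is lost before the next such sum.

The set therefore has at most $D$ branches, and at most $nD^2$ nodes. Each branch of the minor meets at most $n(2c+1)$ low nodes. So the minor has size $(2nD^2)^{O(nc)}$, and Lemma 4.3 completes the induction. ∎

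*Proof of Proposition 4.1.* We use induction on the number $k$ of states at inner nodes. By Corollary 4.4, a node with no interior inner node strictly below it is good. Turn the topmost such nodes into leaves. Every remaining inner node then has an interior leaf below it.

If no node has two inner children, apply Lemma 4.2. Otherwise, if the graph is strongly connected, apply Lemma 4.5. In the remaining case, split the tree, and apply the induction hypothesis first to the lower trees and then to the upper one.

The number of rounds satisfies $a(k)\le O(1)+a(k_1)+a(k_2)$, with $k_1,k_2\ge1$ and $k_1+k_2\le k$. Hence it is $O(n)$. ∎

## 5 Gates

From now on $O$ is tame, and $R$ is the reachability set.

### 5.1 Normal Form

Suppose first that $O$ has no test. By the description of matrices in Section 3, each element of its monoid is the identity, the swap, or singular with trace at most $1$. Swaps are eliminated by adding a mirror copy of the system and letting each swap rule switch copies. Each singular matrix can be written $uw^{\mathsf T}$ with $u,w\in\mathbb N^2$ and $u\ne0$. We call this *type I*.

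Otherwise, assume by symmetry that $Z_1\in O$. Each matrix other than the identity is either a *copy* $(x,y)\mapsto(x,bx)$, or a map $(x,y)\mapsto(0,bx+dy)$ with $d\in\{0,1\}$. To simulate the latter, we reset $y$ if $d=0$, iterate $(-1,b)$, and test $x$. A reset of $y$ is a copy with $b=0$.

So only tests and copies remain. We put $u=w=(0,1)$ for a test, and $u=(1,b)$, $w=(1,0)$ for a copy. We call this *type II*.

In both types, we give each operation rule a target state that is the target of no other rule. Such a state $g$ is a *gate*, and its vectors are written $u_g,w_g$. We have $R_g=S_gu_g$ for some $S_g\subseteq\mathbb N$. Put $\mu_g=\sup S_g$, with $\sup\emptyset=-1$. All these transformations are polynomial, and $n,M,c$ now refer to the transformed system.

A *piece* for a gate $h$ is a plain tree whose root value $v$ enables the rule of $h$, and whose leaves are initial configurations or *holes* $g(tu_g)$. Here $g$ is a gate, and the *value* $t\in\mathbb N$ of the hole is arbitrary. The *result* of the piece is $w_h\cdot v$.

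Call the pair $(g,h)$ *exceptional* if $g$ is a copy and $h$ is a test. For any other pair, raising a hole at $g$ by $1$ gives a piece whose result is larger by $w_h\cdot u_g$. A non-exceptional pair is *dead* if $w_h\cdot u_g=0$. A *class* is a strongly connected component of the graph of non-dead pairs.

Within a class, every non-dead pair is non-exceptional and satisfies $w_h\cdot u_g=1$. In type I, the product of these positive integers around a cycle is the trace of a singular element of the monoid, so it equals $1$. In type II, pairs from tests to copies are dead, so a class contains only one kind of gate.

**Proposition 5.1.** *Suppose that $\mu_g\le B$ or $\mu_g=\infty$ for every dead pair $(g,h)$. Then $R$ is small. This remains true if sets of norm at most $B$ are added as initial configurations at states other than gates.*

By Proposition 4.1, it suffices to show that the sets $S_g$ are small. We treat the classes in topological order, with polynomially many rounds for each. Fix a class, and enlarge $B$ so that it bounds the norms obtained for earlier classes.

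In a piece for a gate $h$ of the class, a hole at $g$ is *live* if $g$ is in the class and $(g,h)$ is not dead. The piece is *admissible* if every other hole has its value in $S_g$, except that any value is allowed when $(g,h)$ is dead and $\mu_g=\infty$. Holes of this last kind can be raised into $S_g$ without changing the result.

Thus the non-live holes range over sets of norm at most $B$. Moreover, an admissible piece whose live holes lie in the sets $S_g$ has its result in $S_h$.

A *gate tree* has nodes $(g,t)$ with $t\in S_g$. Each inner node is the result of an admissible piece whose live holes are its children. A node is *$B$-good* if $t\in b+\mathbb Nr\subseteq S_g$ for some $b,r\le B$.

Every element of $S_h$ is the root of a gate tree whose leaves are results of admissible pieces without live holes. These leaves are good by the case $j=0$ of the next lemma. So Proposition 5.1 will follow from Lemma 5.4.

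### 5.2 Gate Trees

**Lemma 5.2.** *Fix sets $Y_g\subseteq S_g$ of norm at most $B$, and gates $g_1,\dots,g_j,h$ with $j\le2$. Consider the admissible pieces for $h$ with $j$ distinguished live holes $(g_i,t_i)$, all other live holes in the sets $Y_g$, and result $t$. The set of tuples $(t_1,\dots,t_j,t)$ is small.*

*Proof.* By Proposition 4.1, the possible roots of subtrees without distinguished holes form small sets. The rest of the piece consists of at most three walks and one sum. Apply Lemma 4.2 and (S2). ∎

**Lemma 5.3.** *A gate tree with $B$-good leaves, in which no node has two inner children, has a good root.*

*Proof.* Apply Lemma 5.2 with $Y_g$ the set of $B$-good values. The lowest inner node is good. Consecutive inner nodes are related by small relations, whose elements $(t,t')$ we call *steps*. A step has *effect* $t'-t$, and can be applied to any value at least $t$.

A single step preserves goodness. So it suffices to treat a sequence of steps from a good $t_0$ to $t\in S_h$ that stays in one strongly connected component of the graph of all steps. Each edge of this graph carries a small step.

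If some closed sequence in the component has positive effect, then every gate of the component lies on such a sequence with a small number of small steps. Indeed, take a simple closed sequence with positive effect. Replace each step by the base of its linear set. If one of these linear sets has a period with positive effect, use that period enough times to keep the total positive. If none has, the total has not decreased. Then iterate the sequence enough times to pay for a round trip from the given gate. The same argument applies to negative effects.

*Some closed sequence has positive effect.* There are then small $\theta$ and $r>0$ such that, for all gates $g$ of the component, $S_g\cap[\theta,\infty)$ is closed under adding $r$. We may assume $t\ge\theta$. The first value of our sequence that is at least $\theta$ is good. So the same gate has a small value, at least $\theta$, that is congruent to it modulo $r$.

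In the rest of the sequence, remove repetitions of the pair (gate, residue modulo $r$). Replace each remaining step by a small step with congruent effect. Apply these steps to the small value, after adding a large enough small multiple of $r$. We obtain a small $b\in S_h$ with $b\ge\theta$ and $b\equiv t\pmod r$. Thus $t\le b$ or $t\in b+\mathbb Nr\subseteq S_h$.

*None has positive effect, but some has negative effect.* Closing our sequence with small steps shows that $t-t_0$ has a small upper bound. So, unless $t$ is small, $t_0$ lies in an infinite progression, and $t+\mathbb Nr'\subseteq S_h$ for some $r'>0$.

A closed sequence at $h$ subtracts a small $r>0$ from any value above a small $\theta$. Hence $S_h$ contains every number above $\theta$ that is congruent to $t$ modulo $r$.

*All have effect zero.* A repeated gate then carries a repeated value, so at most $n$ steps are needed. ∎

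**Lemma 5.4.** *Every gate tree with $B$-good leaves has a good root.*

*Proof.* We use induction on the size of the set $V$ of gates at inner nodes. As in Proposition 4.1, the number of rounds will be linear. Call a node *rich* if its subtree has a strongly connected graph with vertex set $V$, and contains a node with two inner children.

Nodes that are not rich are good, by induction, by splitting, or by Lemma 5.3. So assume that a rich node exists, and take a lowest one. All nodes strictly below it are good.

Lemma 5.2 then provides small steps that connect $V$ strongly, and a small tuple for a piece with two live holes. We can route two values to these holes, and route the result onward. This gives a small $\theta$ and integers $e_{g,h}$ with $|e_{g,h}|<\theta$ such that, for $g,h\in V$,
$$t\in S_h,\quad t'\in S_g,\quad t,t'\ge\theta\qquad\Longrightarrow\qquad t+t'+e_{g,h}\in S_h.\tag{1}$$
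We also choose $\theta$ so that any value at least $2\theta$ can be routed to any gate of $V$, arriving with value at least $\theta$.

We are done unless some inner node has value at least $2\theta$. A lowest such node is good by Lemma 5.2. Hence each $S_h$ with $h\in V$ contains a small $t_h\ge\theta$. Put $r=\prod_{h\in V}(t_h+e_{h,h})$. By (1), $S_h\cap[\theta,\infty)$ is closed under adding $r$.

Let $Y_g$ consist of the $B$-good values of $S_g$, its values below $\theta$, and, if $g\in V$, the progression $t_g+\mathbb Nr$. Let $X_h\subseteq S_h$ be the set of results at least $\theta$ of admissible pieces with live holes in these sets. It is small. Let $\Gamma$ be the subgroup of $\mathbb Z/r\mathbb Z$ generated by all $t-t_h$ with $h\in V$ and $t\in X_h$.

Every inner node $(h,t)$ with $t\ge\theta$ satisfies $t\in t_h+\Gamma$ modulo $r$. Indeed, by induction, each inner child $(g,t')$ with $t'\ge\theta$ can be raised into $t_g+\mathbb Nr$ by an amount whose residue is in $\Gamma$. The result rises by the sum of these amounts, and lands in $X_h$.

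Conversely, each generator of $\Gamma$ has the form $t-t_g$ with $t\in X_g$ small. Applying (1) once with $t$ and $r-1$ times with $t_g$ adds this generator to the residue of a value at $h$. Each element of $\Gamma$ is a sum of fewer than $r$ generators.

So each residue in $t_h+\Gamma$ has a small representative $b\ge\theta$ with $b+\mathbb Nr\subseteq S_h$. Hence all inner nodes are good. ∎

## 6 Finite Suprema

We call *monotone* all gates in type I, and the tests in type II. The first gate of a dead pair is monotone. So the following result supplies the hypothesis of Proposition 5.1.

**Proposition 6.1.** *If $g$ is monotone and $\mu_g$ is finite, then $\mu_g\le2^{2^{\mathrm{poly}(s)}}$.*

### 6.1 Blocks and Rates

A *block* for a monotone gate is defined like a piece, with two changes. Its holes are at monotone gates only. In type II, it may also have inner *copy nodes*, which apply copy rules. Raising holes gives a block whose result is at least as large.

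Let $f_g(\nu)$ be the supremum of the results of blocks for $g$ whose holes at each gate $h$ have values at most $\nu_h$. Raising holes into the sets $S_h$ shows that $f(\mu)\le\mu$. Induction on derivations shows that $f(\nu)\le\nu$ implies $\mu\le\nu$.

Fix $B\ge2$, and let $H$ be the set of monotone gates with $B<\mu_g<\infty$. We show that if $H\ne\emptyset$, then some $\mu_g$ with $g\in H$ is $B$-small. Starting from $B=2$, at most $n$ rounds then prove Proposition 6.1.

So assume, for a contradiction, that $H\ne\emptyset$ and that all $\mu_g$ with $g\in H$ exceed the small bounds that appear below. Put
$$J=c^4,\quad K=20c^4,\quad d=(n+1)(2nK+1)(nJ^{n+1}+1)+2,\quad m'=(c!)^{d+1},\quad m=c!\,m'.$$
Then $d$ is exponential and $m$ is small. Vectors indexed by $H$ are extended by zero to the other gates, and scalar products range over $H$.

**Lemma 6.2.** *There is a small $B_1$ with the following property. Let $T$ be a block for $g\in H$, with result $t$ and holes bounded by $\nu\le\mu$. Then there is $\lambda\in(\frac1m\mathbb N)^H$, with all non-zero entries at least $1/J$, such that*

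- *(a) $\sum_h\lambda_h\ge J^n$ or $t\le B_1+\lambda\cdot\nu$, and*
- *(b) $f_g(\nu+m\delta)\ge t+m\,\lambda\cdot\delta$ for all $\delta\in\mathbb N^H$.*

We first derive the contradiction from this lemma.

*Proof of Proposition 6.1.* Number $H$ so that $\mu_1\le\mu_2\le\cdots$. Put $\xi_1=1$ and $\xi_{i+1}=\xi_i\min(J,\mu_{i+1}/\mu_i)$, so that $1\le\xi_i\le J^n$.

Let $N=4mJ^n$. By Dirichlet's simultaneous approximation theorem, there are integers $1\le k\le N^n$ and $\delta_h$ with $|\delta_h-k\xi_h|\le1/N$ for all $h\in H$. In particular, $k\le\delta_h\le kJ^n$. Put $\nu=\mu-m\delta$. We show that $f(\nu)\le\nu$, which contradicts the minimality of $\mu$.

The inequality is clear outside $H$. Suppose that a block for $g\in H$ has holes bounded by $\nu$ and result $t>\nu_g$. Take $\lambda$ from Lemma 6.2. It suffices to prove $\lambda\cdot\delta\ge\delta_g$, since (b) then gives $f_g(\mu)>\mu_g$. This inequality is immediate if $\sum_h\lambda_h\ge J^n$.

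Otherwise, (a) gives $\lambda\cdot\mu\ge(1-\varepsilon)\mu_g$, where $\varepsilon=(B_1+m\delta_g)/\mu_g$. We deduce that $\lambda\cdot\xi\ge(1-\varepsilon)\xi_g$. This is clear if $\xi_h\ge J\xi_g$ for some $h$ with $\lambda_h>0$. If there is no such $h$, then $\xi_h/\xi_g\ge\mu_h/\mu_g$ whenever $\lambda_h>0$, which gives the same conclusion. Hence
$$\lambda\cdot\delta-\delta_g\ \ge\ -kJ^n\varepsilon-\frac{J^n+1}{N}\ >\ -\frac1m,$$
because $\mu_g$ exceeds the small number $2mkJ^n(B_1+mkJ^n)$. The left-hand side is a multiple of $1/m$, so it is non-negative. ∎

### 6.2 Transports

Fix $T$ as in Lemma 6.2. A *transport* of $e\in\mathbb N^2$ from a node $z$ adds $e$ to $v_z$ and propagates this *surplus* to the root. At nodes on the way, it may execute closed walks whose side values are supplied by duplicates of subtrees of $T$. The surplus must lie in $\mathbb N^2$ before and after each such walk, and the root must still enable the rule of $g$.

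The *gain* of a transport is the increase of the result. By monotonicity of the rules in a block, transports can be superposed, also from different nodes, and their gains add up.

A hole at $h\in H$ is *active* if $mu_h$ has a transport from it with gain at least $m/J$.

**Lemma 6.3.** *Let $z$ be a node whose subtree has no active hole. Suppose that $(m',0)$ and $(0,m')$ both have transports from $z$ with gain at least $m'/c^3$. Then $v_z$ is small.*

*Proof.* Consider a hole at a gate of $H$ in the subtree of $z$. Its path to $z$ meets a copy node, since otherwise the hole would be active. In particular, there is no such hole in type I.

Before the first copy node of this path, $x$ cannot increase between two nodes with the same state. Otherwise there is a closed walk of at most $n$ moves that increases $x$. Rotate it so that $x$ never falls below its starting value. The surplus $(0,m)$ allows us to execute it $m/c$ times. The surplus that then arrives at $z$ lies in $m'\mathbb N^2$ and has $x\ge m/c$. It yields a gain of at least $m/c^4$, so the hole would be active.

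Consider the plain tree under a copy node in the subtree of $z$, cut off at the next copy nodes. Mark its nodes whose subtrees, within this plain tree, contain a hole at a gate of $H$. Going down, replace each marked node by a lowest marked node of its subtree with the same state and the same $x$ modulo $m'$.

By the previous paragraph, this only increases $x$, and by multiples of $m'$. Branches of marked nodes now have at most $nm'$ nodes. So $y$ is non-negative once the marked holes are given the value $cm'$.

Doing this under every copy node gives a derivation of some $v'\in v_z+m'\mathbb N^2$. Its holes at $H$ have value $cm'\le\mu_h$. Its other holes are bounded by $\mu_h$, which is at most $B$ or infinite.

Regard all such holes as initial configurations, and remove the rules of monotone gates. No dead pair remains. By Proposition 5.1, $v'$ lies in a small linear set of vectors derivable from these holes.

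If this set had a non-zero period $\pi$, we could transport $v'-v_z+jm'\pi$ for every $j$. This would give $f_g(\mu)=\infty$. So $v'$ is small, and $v_z\le v'$. ∎

A linear form $\ell(x,y)=\alpha x+\beta y$ is *realized at $z$ at level $j$* if

- $(c!)^j\alpha$ and $(c!)^j\beta$ are integers, and
- every $e\in(c!)^j\mathbb N^2$ with $\ell(e)\ge0$ has a transport from $z$ with gain at least $\ell(e)$.

It is then also realized at every node joined to $z$ from below by a *plain path*, that is, a path of translations and sums.

A vector $e\in\mathbb N^2$ is a *pump* at $z$ if, for every $k\in\mathbb N$, the rules allowed in a block derive $v_z+ke$ at the state of $z$ from holes bounded by $\mu$. Since $f_g(\mu)$ is finite,
$$\ell(e)\le0\quad\text{whenever $\ell$ is realized at $z$ and $e$ is a pump at $z$.}\tag{2}$$

**Lemma 6.4.** *Let a plain path, with all values at least $(K,K)$, lead from $z'$ up to a node $z$ with the same state. Decompose this closed walk into simple cycles, and let $\mathcal D$ be the set of their effects. Let $\ell=\alpha x+\beta y$ be realized at $z$ at level $j$, where $\beta\ge0$, and $\beta=1$ if $\alpha<0$. Put*
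$$\alpha'=\max\big(\{\alpha\}\cup\{\beta b/a:(-a,b)\in\mathcal D,\ a>0\}\big),$$
$$\beta'=\max\big(\{\beta\}\cup\{\alpha a/b:(a,-b)\in\mathcal D,\ a,b>0\}\big).$$
*Then $\ell'=\alpha'x+\beta'y$ is realized at $z'$ at level $j+1$, and $\ell(v_z)\le\ell'(v_{z'})$.*

*Proof.* All components of vectors in $\mathcal D$ are at least $-c$. We first prove:

$(**)$ If a non-negative combination $e$ of $\mathcal D$ is positive, every form realized at $z'$ is non-positive on $e$.

We start by finding a closed walk with positive effect that is executable at $z'$. This is clear if $\mathcal D$ contains a positive vector. Otherwise it contains $(-a,b)$ and $(a',-b')$ with $0\le a,b'\le c$, with $a',b\ge1$, and with $a'b>ab'$.

The last inequality survives capping $a'$ and $b$ at $c^2+1$. With the capped numbers, $a'+b'$ copies of the first cycle and $a+b$ copies of the second have total effect at least $(1,1)$. Multiply these counts by $4c$, and add three connecting walks of at most $n$ moves. The resulting closed walk has positive effect. It has at most $K/M$ moves, so it is executable.

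Now suppose that a realized form is positive on $e$. Combining a large multiple of $e$ with fixed connecting walks gives a closed walk at the state of $z'$ whose effect is positive, and on which the form is positive. It becomes executable after enough iterations of the first walk, and can then be repeated at will. This yields a pump that contradicts (2), proving $(**)$.

Suppose that both $\alpha'>\alpha$ and $\beta'>\beta$. Then $\alpha,\beta>0$, and the two maximizing cycles have a positive combination. This contradicts $(**)$ for $\ell$. If only $\beta'>\beta$, then $\alpha>0$ and we may exchange the roles of the counters. So assume $\beta'=\beta$.

If $\alpha'>\alpha$, then $\beta>0$. Let $(-a,b)$ attain the maximum. Executing this cycle $x/a$ times turns a surplus $(x,y)\in(c!)^{j+1}\mathbb N^2$ into $(0,y+bx/a)$, on which $\ell$ takes the value $\ell'(x,y)$. Hence $\ell'$ is realized as claimed.

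Finally, we check that $\ell'(e)\le0$ for each $e=(x,y)\in\mathcal D$.

- If $x<0$, this follows from the definition of $\alpha'$.
- If $x=0$, it is trivial for $y\le0$, and follows from (2) for $y>0$.
- If $x>0$ and $\alpha'=\alpha$, it follows from (2) for $y\ge0$, and from $\beta'=\beta$ for $y<0$.
- If $x>0$ and $\alpha'>\alpha$, suppose that $\ell'(e)>0$. For $r$ slightly less than $x/a$, the vector $e+r(-a,b)$ is positive, and $\ell'$ takes the same value on it as on $e$. This contradicts $(**)$.

Therefore $\ell(v_z)\le\ell'(v_z)\le\ell'(v_{z'})$. ∎

### 6.3 Existence of Rates

*Proof of Lemma 6.2.* If $T$ has at least $J^{n+1}$ active holes, let $J\lambda_h$ be the number of active holes at $h$. Then (a) holds, and (b) follows by superposition.

Assume from now on that there are fewer active holes. We bound $t$ by pushing linear forms from the root towards the leaves.

*Initial forms.* In type I, we start at the root with the form $v\mapsto w_g\cdot v$, at level $0$.

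In type II, a surplus in $x$ must be removed before the final test. Let $W$ be the set of nodes $z$ such that all nodes from $z$ to the root are non-copy nodes with $x\le K+2c$ and $y\ge K$. If $W$ is empty, then $t<K$ and we take $\lambda=0$.

Otherwise, going down, replace each node of $W$ by a lowest node of $W$ in its subtree with the same state and the same $x$. This does not decrease $y$, since a repeatable increase of $y$ would give $f_g(\mu)=\infty$. What remains of $W$ has exponential height.

Hence $t$ is at most a small number plus the sum of the $y$-components of a small number of nodes $z$. Each of these is a leaf in $W$, or a child outside $W$ of a node of $W$. Each satisfies $x\le K+3c$. There are three possibilities.

- If $z$ has $y<K$ or is a copy node, then its $y$ is small.
- If $z$ is a hole in $W$, we give it the *rate* $1$. A vertical surplus passes from it to the root unchanged.
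- Otherwise $z$ has $x>K+2c$ and $y\ge K$. On the way to the root, $x$ drops by more than $c$ while all values remain at least $(K,K)$. So a cycle with effect $(-a,b)$, where $1\le a\le c$ and $b\ge-c$, is executable on this path. Hence $\ell=y-cx$ is realized at $z$ at level $1$. We start there with this form, noting that $y\le\ell(v_z)+c(K+3c)$.

*Descent.* Given a node $z$ with a realized form $\ell=\alpha x+\beta y$, apply the first applicable rule.

1. If $z$ is a leaf, stop. If it is a hole at $h$, give it the rate $\ell(u_h)$.
2. Suppose that $z$ is a copy node with $u=(1,b)$. If $\alpha+b\beta\le0$, stop, as $\ell(v_z)\le0$. Otherwise, take a lowest node $z'$ at the same gate in the subtree of $z$. Continue at the child of $z'$ with the form $(\alpha+b\beta)x$.
3. If $y<K$ and $\alpha\le0$, stop, as $\ell(v_z)\le\beta K$.
4. If $x<K$, take a lowest node $z'$ with the same state and the same $x$ that is joined to $z$ by a plain path. If instead $y<K$, do the same for $y$. Put $\ell'=\ell$.
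5. Otherwise, take a lowest node $z'$ that has the same state, has the same active holes in its subtree, and is joined to $z$ by a plain path with values at least $(K,K)$. Take $\ell'$ from Lemma 6.4.

The choice $z'=z$ is allowed. After rule 4 or 5, continue with $\ell'$ at the children of $z'$. If $z'$ has no children, it is an initial configuration and contributes zero.

In rules 2 and 4 we have $\ell(v_z)\le\ell(v_{z'})$. Otherwise $v_z-v_{z'}$ would be non-negative, and repeating the part between $z'$ and $z$ would contradict (2). The new form in rule 2 is realized because copy nodes preserve a surplus in $x$. Together with Lemma 6.4, this shows that each step bounds $\ell(v_z)$ by the sum of the new forms at the new nodes, plus the value of $\ell'$ on at most one translation.

*Depth.* Along a branch of the descent, rule 2 is used at most once per gate. Between its uses, rule 4 is used at most $2nK$ times. Between uses of these two rules, rule 5 is used at most $nJ^{n+1}$ times, since the sets of active holes along a branch form a chain. So the depth and all levels are at most $d$, and the number of steps is small.

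*Lower bounds on coefficients.* In type I, the coefficients start in $\mathbb N$ and never decrease. A zero coefficient can become positive only by jumping to at least $1/c$.

In type II, as long as $\alpha\le0$, we have $\beta=1$, and $\alpha\ge-c$ has denominator at most $c$. So $\alpha\ge1/c$ once it is positive, and it never decreases. Rule 2 sets $\beta$ to zero, after which $\beta$ can become positive only by jumping to at least $\alpha/c$.

In both types, the sign conditions of Lemma 6.4 thus hold, all rates are non-negative, and all positive coefficients are at least $1/c^2$.

*Upper bounds on coefficients.* Suppose that rule 5 raises $\alpha$ using a cycle with effect $(-a,b)$, where $b>0$. Then $\beta\ge1/c^2$. Let $z_0$ be a side node of this cycle. By the choice of $z'$, its subtree has no active hole.

From $z_0$, the surplus $(0,m')$ has a transport with gain at least $\beta m'$. The surplus $(m',0)$ has one with gain at least $\beta m'/c$, obtained by executing the cycle at the parent of $z_0$. By Lemma 6.3, $v_{z_0}$ is small, with a bound that does not depend on the step. Hence $b$ is small. An increase of $\beta$ is symmetric.

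So each step multiplies a bound on the coefficients by a fixed small factor. As $d$ is exponential, all coefficients are small.

*The rates.* Let $\lambda_h$ be the sum of the rates given to holes at $h\in H$. It is a multiple of $1/m$, and is either zero or at least $1/c^2$. Superposing the transports from these holes gives (b).

A hole at a gate with $\mu_h=\infty$ has rate zero, since raising it would otherwise give $f_g(\mu)=\infty$. The other holes outside $H$ have value at most $B$. Adding up the inequalities of the descent therefore gives $t\le B_1+\lambda\cdot\nu$ for a small $B_1$, which is (a). ∎

### 6.4 Wrap-Up

*Proof of Theorem 3.2(1).* Propositions 6.1 and 5.1 show that $R$ is semilinear, of doubly exponential norm. By (S1), it has a presentation with at most two periods per linear set and norm at most $B=2^{2^{p(s)}}$, for a fixed polynomial $p$. There are at most $n(B+1)^6$ such linear sets of configurations.

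Enumerate all unions of these sets, and consider those that are closed under the rules of the system. Each of them contains $R$, and one of them equals $R$. So we can output one that is contained in all the others.

The image of such a union under a rule is computable in time polynomial in $B$. Inclusion of explicitly presented semilinear sets is decidable in polynomial space [13]. The whole search therefore uses space polynomial in $B$. ∎

**Corollary 6.5.** *For two-dimensional BVASS over tame sets of operations, reachability, boundedness, and inclusion of reachability sets are decidable in doubly exponential space.*

## 7 Conclusion

Among zero tests and non-negative linear updates, the tame sets of operations are exactly those that preserve semilinearity in dimension two, with or without branching. Over them, the reachability set has a computable presentation of doubly exponential size, and this order of growth is optimal.

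Our lower bound concerns presentations. It does not determine the exact complexity of the decision problems in Corollary 6.5. We also leave open the corresponding classification for matrices with negative entries.

## References

1. T. Araki and T. Kasami. Some decision problems related to the reachability problem for Petri nets. *Theor. Comput. Sci.* 3, 1976.
2. C. Bizière, T. Hilaire, J. Leroux and G. Sutre. On the reachability problem for two-dimensional branching VASS. *MFCS*, 2025. arXiv:2506.22561.
3. C. Bizière, J. Leroux and G. Sutre. Bridging the gap between plain VASS and branching VASS. *FoSSaCS*, 2026. Extended version: arXiv:2609.15869.
4. C. Bizière, J. Leroux and G. Sutre. Solving the reachability problem for branching vector addition systems via semilinear inductive invariants. arXiv:2607.09558, 2026.
5. M. Blondin, M. Englert, A. Finkel, S. Göller, C. Haase, R. Lazić, P. McKenzie and P. Totzke. The reachability problem for two-dimensional vector addition systems with states. *J. ACM* 68(5), 2021.
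6. M. Blondin, C. Haase, F. Mazowiecki and M. Raskin. Affine extensions of integer vector addition systems with states. arXiv:1909.12386.
7. D. Chistikov and C. Haase. The taming of the semi-linear set. *ICALP*, 2016.
8. A. Finkel, J. Leroux and G. Sutre. Reachability for two-counter machines with one test and one reset. *FSTTCS*, 2018.
9. A. Finkel and G. Sutre. Decidability of reachability problems for classes of two counters automata. *STACS*, 2000.
10. A. Frank and É. Tardos. An application of simultaneous Diophantine approximation in combinatorial optimization. *Combinatorica* 7, 1987.
11. S. Göller, C. Haase, R. Lazić and P. Totzke. A polynomial-time algorithm for reachability in branching VASS in dimension one. *ICALP*, 2016.
12. J. Hopcroft and J.-J. Pansiot. On the reachability problem for 5-dimensional vector addition systems. *Theor. Comput. Sci.* 8, 1979.
13. D. T. Huynh. The complexity of semilinear sets. *Elektron. Informationsverarb. Kybernet.* 18, 1982.
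14. E. Kopczyński and A. W. To. Parikh images of grammars: complexity and applications. *LICS*, 2010.
15. J. Leroux and G. Sutre. On flatness for 2-dimensional vector addition systems with states. *CONCUR*, 2004.
16. J. Leroux and G. Sutre. Reachability in two-dimensional vector addition systems with states: one test is for free. *CONCUR*, 2020.
17. R. McNaughton and Y. Zalcstein. The Burnside problem for semigroups. *J. Algebra* 34, 1975.
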